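# Normalise first, substitute afterwards: a short proof of the LTL normalisation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sickert and Esparza showed that every LTL formula is equivalent to an explicit Δ₂-formula of single exponential length. We prove their theorem, with the same formula, by one short induction. We replace an innermost until or release subformula by a fresh atom, normalise, and substitute the subformula back. Its arguments need no translation, so the mutual dependence between "infinitely often" and "almost always" guesses never has to be analysed.

## 1. Introduction

### Previous results

Chang, Manna and Pnueli [2], building on Lichtenstein, Pnueli and Zuck [1], showed that every LTL formula is equivalent to one in Δ₂, that is, with at most one alternation between strong and weak operators. Their procedure has non-elementary blow-up. I know of three proofs with single exponential blow-up.

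1. **Sickert and Esparza [4]** give a closed formula of length $2^{2n+O(1)}$ (Theorem 23 and Proposition 25 there). Their proof uses stable words and three lemmas of Esparza, Křetínský and Sickert [3]. It then needs a monotonicity lemma, a lemma for combining guesses, and a correctness proof for a third translation.
2. **Esparza, Rubio and Sickert [5]** give six rewrite rules, applied in three stages with two intermediate normal forms. The first stage creates formulas $\mathsf{GF}\psi$ with arbitrary $\psi$. The second moves them to the top, and the third normalises them.
3. **The same authors [6, Section 4]** derive a variant of the closed formula from a general Contextual Equivalence Lemma. They instantiate it with three propositions, which treat $\mathsf{FG}$-formulas, $\mathsf{GF}$-formulas and arbitrary formulas in a context. This is the version used in recent work such as [7].

### What is new

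The contribution is the proof in Section 3. It establishes exactly the identity of [4], for all four binary temporal operators, from three immediate facts about the semantics. It has two new ingredients.

* **The order of the induction.** We apply the *whole theorem* to the formula with one innermost subformula hidden. The only guess we ever examine concerns that subformula, and no other guess affects it.
* **A delay parameter.** We strengthen the statement so that the $\mathsf G$-formulas introduced by the translation may be used only from an arbitrary time $t$ on. This disposes of subformulas that hold only finitely often.

The proof needs no stable words, contexts or intermediate normal forms. It needs no correctness lemma for any of the three translations, no monotonicity in the guessed sets, and no lemma saying that verified guesses are sound.

Sections 4 and 5 are optional. Section 4 obtains the dual normal form of [4] from the same argument. Section 5 shows that the translations and guessed sets can be dropped altogether if one only wants *some* Δ₂-formula of length $2^{2n+O(1)}$.

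**Borrowed ideas.** The translations and the normal form are from [3, 4]. The observation that the witness in $\alpha\,\mathsf U\,\mathsf G\alpha$ can be postponed is from [4, Lemma 20]. Case distinctions on a single subformula appear as rewrite rules in [5]. Naming a subformula by a fresh atom is a standard device.

## 2. The theorem

Formulas are in negation normal form:

$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid a\mid\neg a\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf M\,\varphi\mid\varphi\,\mathsf W\,\varphi\mid\varphi\,\mathsf R\,\varphi .$$

They are evaluated at the positions $i\ge0$ of an infinite word whose letters are sets of atoms. At position $i$:

* $\mathsf X\alpha$ holds if $\alpha$ holds at $i+1$.
* $\alpha\,\mathsf U\,\beta$ holds if, for some $j\ge i$, $\beta$ holds at $j$ and $\alpha$ holds on $[i,j)$.
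* $\alpha\,\mathsf M\,\beta$ holds if, for some $j\ge i$, $\alpha$ holds at $j$ and $\beta$ holds on $[i,j]$.
* $\alpha\,\mathsf W\,\beta$ holds if $\alpha\,\mathsf U\,\beta$ holds or $\alpha$ holds on $[i,\infty)$.
* $\alpha\,\mathsf R\,\beta$ holds if $\alpha\,\mathsf M\,\beta$ holds or $\beta$ holds on $[i,\infty)$.

We abbreviate $\mathsf F\alpha=\mathsf{tt}\,\mathsf U\,\alpha$ and $\mathsf G\alpha=\mathsf{ff}\,\mathsf R\,\alpha$, and write $\equiv$ for equivalence. The *length* of a formula is the number of nodes of its syntax tree, whose leaves are literals and constants.

The operators $\mathsf U,\mathsf M$ are *strong* and $\mathsf W,\mathsf R$ are *weak*. A formula is strong or weak if its top operator is. Let $T(\varphi)$ be the set of strong and weak subformulas of $\varphi$.

The class Σ₁ consists of the formulas without weak operators, and Π₁ of those without strong operators. The class Σ₂ is the closure of Π₁ under $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M$, and Π₂ is the closure of Σ₁ under $\wedge,\vee,\mathsf X,\mathsf W,\mathsf R$. Finally, Δ₂ is the closure of Σ₂ ∪ Π₂ under $\wedge,\vee$.

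For $S\subseteq T(\varphi)$, define translations $\pi=\pi_S$, $\sigma=\sigma_S$ and $\tau=\tau_S$. They fix the leaves and commute with all operators, except as follows:

$$
\begin{aligned}
\pi(\alpha\,\mathsf U\,\beta)&=\pi\alpha\;\mathsf W\;\pi\beta &&\text{if }\alpha\,\mathsf U\,\beta\in S,\text{ and }\mathsf{ff}\text{ otherwise},\\
\pi(\alpha\,\mathsf M\,\beta)&=\pi\alpha\;\mathsf R\;\pi\beta &&\text{if }\alpha\,\mathsf M\,\beta\in S,\text{ and }\mathsf{ff}\text{ otherwise},\\
\sigma(\alpha\,\mathsf W\,\beta)&=\sigma\alpha\;\mathsf U\;\sigma\beta &&\text{if }\alpha\,\mathsf W\,\beta\notin S,\text{ and }\mathsf{tt}\text{ otherwise},\\
\sigma(\alpha\,\mathsf R\,\beta)&=\sigma\alpha\;\mathsf M\;\sigma\beta &&\text{if }\alpha\,\mathsf R\,\beta\notin S,\text{ and }\mathsf{tt}\text{ otherwise},\\
\tau(\alpha\,\mathsf W\,\beta)&=\tau\alpha\;\mathsf U\;(\tau\beta\vee\mathsf G\,\pi\alpha),\\
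\tau(\alpha\,\mathsf R\,\beta)&=(\tau\alpha\vee\mathsf G\,\pi\beta)\;\mathsf M\;\tau\beta .
\end{aligned}
$$

Put

$$
\mathrm{NF}(\varphi)=\bigvee_{S\subseteq T(\varphi)}\Big(\tau_S\varphi\;\wedge\bigwedge_{\psi\in S\text{ strong}}\mathsf{GF}\,\sigma_S\psi\;\wedge\bigwedge_{\psi\in S\text{ weak}}\mathsf{FG}\,\pi_S\psi\Big).
$$

This is the formula of [4, Theorem 23]. There, the strong and weak parts of $S$ are called $M$ and $N$, and $\pi\psi,\sigma\psi,\tau\psi$ are written $\psi[M]^\Pi_1,\psi[N]^\Sigma_1,\psi[M]^\Sigma_2$.

**Theorem** (Sickert–Esparza). *Let $\varphi$ have length $n$. Then $\varphi\equiv\mathrm{NF}(\varphi)$. The formula $\mathrm{NF}(\varphi)$ is in Δ₂ and has length $O(n^2\,2^{|T(\varphi)|})$, which is at most $2^{2n+O(1)}$.*

## 3. The proof

### Class and length

We have $\pi\psi\in\Pi_1$ and $\sigma\psi\in\Sigma_1$, and neither is longer than $\psi$. Hence $\tau\varphi$ and $\mathsf{FG}\,\pi\psi$ are in Σ₂, and $\mathsf{GF}\,\sigma\psi$ is in Π₂.

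The translation $\tau$ adds $O(n)$ nodes at each weak node of $\varphi$. So each of the $2^{|T(\varphi)|}\le2^n$ disjuncts has length $O(n^2)$. It remains to prove the equivalence.

### Three facts

For $t\ge0$, let $\mathsf G_t\alpha$ hold at position $i$ if $i\ge t$ and $\mathsf G\alpha$ holds at $i$. Thus $\mathsf G_0$ is $\mathsf G$. This operator is used only in proofs.

On a given word, write $\alpha\le\beta$ if $\beta$ holds at every position where $\alpha$ holds. Write $\alpha\doteq\beta$ if they hold at the same positions. For strong $\chi$, let $\chi^+$ be $\chi$ with its top operator changed from $\mathsf U$ to $\mathsf W$, or from $\mathsf M$ to $\mathsf R$. For weak $\chi$, let $\chi^-$ be the result of the reverse change, so that $\chi^-\le\chi$.

**(F1)** *Every operator, including $\mathsf G_t$, is monotone. Its value at a position $i$ does not depend on the values of its arguments before $i$.*

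This is immediate from the definitions, and it passes to compositions of operators.

**(F2)** *If a strong $\chi$ holds infinitely often, then $\chi^+\doteq\chi$. If a weak $\chi$ fails infinitely often, then $\chi^-\doteq\chi$.*

Indeed, $\alpha\,\mathsf U\,\beta$ and $\alpha\,\mathsf W\,\beta$ can differ only at a position from which $\alpha$ always holds and $\beta$ never does. From there on, the strong formula is always false and the weak one is always true. For $\mathsf M$ and $\mathsf R$, exchange $\alpha$ and $\beta$ in this condition.

**(F3)** *For every $t$, we have $\alpha\,\mathsf W\,\beta\doteq\alpha\,\mathsf U\,(\beta\vee\mathsf G_t\alpha)$ and $\alpha\,\mathsf R\,\beta\doteq(\alpha\vee\mathsf G_t\beta)\,\mathsf M\,\beta$.*

Indeed, the first right-hand side says $(\alpha\,\mathsf U\,\beta)\vee(\alpha\,\mathsf U\,\mathsf G_t\alpha)$. Clearly $\alpha\,\mathsf U\,\mathsf G_t\alpha$ implies $\mathsf G\alpha$. Conversely, if $\mathsf G\alpha$ holds at $i$, then $j=\max(i,t)$ witnesses $\alpha\,\mathsf U\,\mathsf G_t\alpha$. In the same way $(\mathsf G_t\beta)\,\mathsf M\,\beta\doteq\mathsf G\beta$, which gives the second identity.

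### The induction

Define $\mathrm{NF}_t(\varphi)$ like $\mathrm{NF}(\varphi)$, but with $\mathsf G_t$ in place of $\mathsf G$ in the two clauses for $\tau$. The theorem is the case $t=0$ of the following claim.

**Claim.** *For every formula $\varphi$, every word and every $t$, we have $\mathrm{NF}_t(\varphi)\doteq\varphi$.*

*Proof.* We use induction on $|T(\varphi)|$. If $T(\varphi)$ is empty, then $\mathrm{NF}_t(\varphi)$ is $\varphi$.

**Hide an innermost subformula.** Let $\chi$ be a shortest member of $T(\varphi)$. Obtain $\varphi'$ by replacing every occurrence of $\chi$ by a fresh atom $p$. Extend the word so that $p\doteq\chi$; then $\varphi'\doteq\varphi$. The replacement is a bijection from $T(\varphi)\setminus\{\chi\}$ to $T(\varphi')$. So choosing $S\subseteq T(\varphi)$ amounts to choosing $S'\subseteq T(\varphi')$ and deciding whether $\chi\in S$.

Let $H_t(x,y,z)$ be $\mathrm{NF}_t(\varphi')$, computed with the modified base cases

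$$\tau p=x,\qquad \pi p=y,\qquad \sigma p=z .$$

It has three properties.

* **(a)** $H_t(\chi,\chi,\chi)\doteq\varphi$ for every $t$. This is the induction hypothesis, since $H_t(p,p,p)=\mathrm{NF}_t(\varphi')$.
* **(b)** $H_t$ is monotone in $x,y,z$, and $H_s\le H_t$ for $s\ge t$. This follows from (F1) and $\mathsf G_s\alpha\le\mathsf G_t\alpha$.
* **(c)** $H_t$ is unaffected by changing $y$ at positions before $t$, or $z$ at finitely many positions. This follows from (F1), because $y$ occurs only under $\mathsf G_t$ or $\mathsf{FG}$, and $z$ only under $\mathsf{GF}$.

**Put it back.** All three translations fix the arguments of $\chi$, since these contain no strong or weak operator. So the translations of $\chi$ depend on $S$ only through whether $\chi\in S$. They are as follows, where the entries $\doteq\chi$ come from (F3).

| | $\tau\chi$ | $\pi\chi$ | $\sigma\chi$ | conjunct for $\psi=\chi$ |
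|---|---|---|---|---|
| $\chi$ strong, $\chi\in S$ | $\chi$ | $\chi^+$ | $\chi$ | $\mathsf{GF}\chi$ |
| $\chi$ strong, $\chi\notin S$ | $\chi$ | $\mathsf{ff}$ | $\chi$ | none |
| $\chi$ weak, $\chi\in S$ | $\doteq\chi$ | $\chi$ | $\mathsf{tt}$ | $\mathsf{FG}\chi$ |
| $\chi$ weak, $\chi\notin S$ | $\doteq\chi$ | $\chi$ | $\chi^-$ | none |

The translations for $(\varphi,S)$ and for $(\varphi',S')$ apply the same clauses until they reach $\chi$ and $p$ respectively. Hence the disjuncts of $\mathrm{NF}_t(\varphi)$ that belong to one row together give $H_t(\tau\chi,\pi\chi,\sigma\chi)$, conjoined with the last entry of that row.

**Case 1: $\chi$ is strong.** Then

$$\mathrm{NF}_t(\varphi)\doteq\big(\mathsf{GF}\chi\wedge H_t(\chi,\chi^+,\chi)\big)\vee H_t(\chi,\mathsf{ff},\chi).\tag{1}$$

The second disjunct is $\le\varphi$ by (a) and (b). If $\chi$ holds infinitely often, the first disjunct is $\doteq\varphi$ by (F2) and (a), and we are done. Otherwise the first disjunct is false, and $\chi$ is false from some position $s\ge t$ on. Then (a), (c) and (b) give the missing implication:

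$$\varphi\doteq H_s(\chi,\chi,\chi)\doteq H_s(\chi,\mathsf{ff},\chi)\le H_t(\chi,\mathsf{ff},\chi).$$

**Case 2: $\chi$ is weak.** Then

$$\mathrm{NF}_t(\varphi)\doteq\big(\mathsf{FG}\chi\wedge H_t(\chi,\chi,\mathsf{tt})\big)\vee H_t(\chi,\chi,\chi^-).\tag{2}$$

The second disjunct is $\le\varphi$ by (a) and (b). If $\chi$ fails only finitely often, the first disjunct is $\doteq\varphi$ by (c) and (a), and we are done. Otherwise the first disjunct is false, and the second is $\doteq\varphi$ by (F2) and (a). ∎

This completes the proof of the theorem. The formula is that of [4], so the applications to automata given there apply unchanged.

## 4. The dual normal form

Theorem 27 of [4] says that $\tau$ may be replaced in $\mathrm{NF}(\varphi)$ by the Π₂-valued translation $\rho$, which is homomorphic except for

$$\rho(\alpha\,\mathsf U\,\beta)=(\rho\alpha\wedge\mathsf F\sigma\beta)\;\mathsf W\;\rho\beta,\qquad \rho(\alpha\,\mathsf M\,\beta)=\rho\alpha\;\mathsf R\;(\rho\beta\wedge\mathsf F\sigma\alpha).$$

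The same induction proves this. In these two clauses replace $\mathsf F$ by the dual $\mathsf F_t$ of $\mathsf G_t$. That is, $\mathsf F_t\alpha$ holds at $i$ if $i<t$ or $\mathsf F\alpha$ holds at $i$.

Negating (F3) gives $\rho\chi\doteq\chi$. So (a), (1), (2), monotonicity in $x,y,z$, and the two subcases settled by (F2) are unchanged. Now $H_t\le H_s$ for $s\ge t$. Also, $y$ occurs only under $\mathsf{FG}$, and $z$ only under $\mathsf F_t$ or $\mathsf{GF}$.

Two subcases remain. If $\chi$ is strong and eventually always false, then $H_t(\chi,\mathsf{ff},\chi)\doteq H_t(\chi,\chi,\chi)\doteq\varphi$. If $\chi$ is weak and true from some $s\ge t$ on, then

$$\varphi\le H_t(\chi,\chi,\mathsf{tt})\le H_s(\chi,\chi,\mathsf{tt})\doteq H_s(\chi,\chi,\chi)\doteq\varphi .\qquad∎$$

## 5. A variant without the closed formula

The same order of induction gives a syntactic procedure that uses neither the sets $S$ nor $\pi,\sigma,\tau$. This section depends only on (F1)–(F3). Its basic step is close to the rule of [5] for an until below a weak until. We need that step only for an until between two *leaves*, so the $\mathsf{GF}$-test it creates is already in normal form.

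**Proposition.** *Every formula $\varphi$ of length $n$ can be rewritten into an equivalent Δ₂-formula of length at most $2^{2n+1}$.*

*Proof.* Call a Boolean combination of Σ₂-formulas, with negation allowed, *normal*. Pushing negations to the atoms turns a normal formula into a Δ₂-formula without adding nodes.

Grow $\varphi$ from a single atom, one operator at a time, using fresh atoms as placeholders. (If $\varphi$ is a leaf there is nothing to prove.) Each step substitutes for an atom $p$ one operator applied to leaves, and substitutes the negation normal form of its negation for $\neg p$. Substitution preserves equivalence. So it suffices to restore normality after applying one step to a normal formula $\theta$.

For $\wedge$, $\vee$ and $\mathsf X$ the result is already normal. Otherwise one of the two substituted formulas is a strong $\chi$, and the other is its negation $\bar\chi\in\Pi_1$. By symmetry, suppose that $\chi$ replaces $p$.

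Write $\alpha(\gamma)$ for $\alpha$ with $\gamma$ in place of the literal $p$ and $\bar\chi$ in place of the literal $\neg p$. We must normalise $\theta(\chi)$. Define $\alpha^*$ by $\ell^*=\ell(\chi)$ on leaves, by

$$(\alpha\,\mathsf W\,\beta)^*=\alpha^*\,\mathsf U\,\big(\beta^*\vee\mathsf G\,\alpha(\mathsf{ff})\big),\qquad(\alpha\,\mathsf R\,\beta)^*=\big(\alpha^*\vee\mathsf G\,\beta(\mathsf{ff})\big)\,\mathsf M\,\beta^*,$$

and homomorphically otherwise. In a Σ₂-formula the arguments of weak operators are in Π₁, so $\theta^*$ is normal. So is $\theta(\chi^+)$, because $\chi^+$ and $\bar\chi$ are in Π₁. We claim that

$$\theta(\chi)\equiv\big(\neg\mathsf{FG}\bar\chi\wedge\theta(\chi^+)\big)\vee\big(\mathsf{FG}\bar\chi\wedge\theta^*\big).\tag{3}$$

If $\chi$ holds infinitely often, this is (F2). If $\chi$ is false from $t$ on, then (F1) gives

$$\mathsf G_t\,\alpha(\chi)\le\mathsf G\,\alpha(\mathsf{ff})\le\mathsf G\,\alpha(\chi)\qquad\text{for all }\alpha\in\Pi_1 .$$

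Applying (F3) with $t$ and with $0$ at each weak node, from the leaves upwards, gives $\theta^*\doteq\theta(\chi)$. This proves (3), whose right-hand side is normal.

For the length, define a weight $\|\cdot\|$. Leaves weigh 1, negation adds 0, and $\mathsf X$ adds 1. A binary operator adds the weights of its arguments, and doubles the sum if it is weak. The length, not counting negations, is less than twice the weight.

Each formula substituted for a leaf weighs at most 4, so $\|\theta(\chi^+)\|\le4\|\theta\|$. Also $\|\theta^*\|\le8\|\theta\|$ by induction: at a weak node whose arguments weigh $a$ and $b$, with $a$ the one copied under $\mathsf G$, the new weight is at most

$$8a+8b+2(1+4a)\le8\cdot2(a+b).$$

Since $\|\mathsf{FG}\bar\chi\|=11$, the right-hand side of (3) weighs at most $12\|\theta\|+22$. So this step multiplies $\|\theta\|+2$ by at most 12, while a step for $\wedge$, $\vee$ or $\mathsf X$ multiplies it by at most 2.

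An operator of arity $r$ therefore costs a factor of at most $4^r$. The arities in $\varphi$ sum to $n-1$, so the final weight is at most $3\cdot4^{n-1}$. The final length is thus less than $2^{2n+1}$. ∎
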